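\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\confdim}{\mathcal{C}\dim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Mod}{\mathrm{mod}}

\begin{document}
\title{Conformal dimension:\\ short proofs for Cantor sets and moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Hakobyan's two lower bounds for conformal dimension.
The bound for Cantor sets is obtained from one measure and one inequality, valid
for gaps of every size. The bound in terms of Fuglede modulus is obtained from
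one test function and the density theorem for Hausdorff measure. As consequences
we recover subsets of the line of zero length and conformal dimension $1$ whose
product with any compact metric space is minimal.
\end{abstract}

\section{Introduction}

Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding
$f:(X,d)\to(Y,d_Y)$ is $\eta$-\emph{quasisymmetric} if
\begin{equation}\label{QS}
d(x,y)\le s\,d(x,z)\quad\Longrightarrow\quad
d_Y(f(x),f(y))\le\eta(s)\,d_Y(f(x),f(z))
\end{equation}
for all $x,y,z\in X$ and $s\ge0$. (Testing only distinct points gives the same
class of maps: replace $\eta(s)$ by $\max\{\eta(s),s\}$.) It is \emph{power
quasisymmetric} if one can take $\eta(s)=C\max\{s^L,s^{1/L}\}$ with $L\ge1$.
Pansu's \emph{conformal dimension} $\confdim X$ \cite{Pansu} is the infimum of
$\dim_H f(X)$ over all quasisymmetric $f$, and $X$ is called \emph{minimal} when
this infimum equals $\dim_H X$.

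Tyson \cite{Tyson} derived minimality from curve families of positive modulus.
Bishop and Tyson \cite{BT} constructed minimal Cantor sets, and asked whether a
subset of the line of zero length can have conformal dimension $1$. Hakobyan
\cite{Hak} answered this by proving two general lower bounds, one for Cantor
sets \cite[Theorem 3.2]{Hak} and one in terms of Fuglede modulus
\cite[Theorem 5.5]{Hak}. We reprove both, with weaker hypotheses, as Theorems
\ref{Thm1} and \ref{Thm2}. They yield the two headline results of \cite{Hak}.

\begin{theorem}\label{A}
Some compact set $E\subset\bR$ of Lebesgue measure zero has $\confdim E=1$.
\end{theorem}

\begin{theorem}\label{B}
Let $E\subset\bR$ be nonempty and minimal. Suppose $E$ carries a Borel measure
$\la$ such that, for each $\eps>0$,
\begin{equation}\label{growth}
r^{1+\eps}\lesssim\la(B(x,r))\lesssim r^{1-\eps}\qquad(x\in E,\ 0<r\le1).
\end{equation}
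If $Y\ne\emptyset$ is a compact metric space or a Borel subset of $\bR^N$, then
$E\times Y$ is minimal.
\end{theorem}

The proof of the Cantor set bound in \cite{Hak} fixes $t<1$ and divides mass
between sibling intervals in proportion to the $t$-th powers of the diameters of
their images. The same scheme is used for maps of the line in
\cite{Hak06,HuWen,Xiao}. One must show that siblings have comparable images,
extract a gain from the strict concavity of $x^t$, estimate small and large gaps
separately, and count the generations of each kind. A further geometric argument
then passes from construction intervals to balls.

We keep the idea of distributing mass according to the images, but use the
exponent $1$. No gain is then needed. The triangle inequality bounds the loss at
a gap of any size, the accumulated loss is subexponential, and the diameters of
the images decay exponentially. There is enough room left to treat an arbitrary
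set by summing over all generations. (Tracking a loss per generation is in the
spirit of the work of Staples and Ward \cite{SW} on Lebesgue measure.)

The modulus bound is proved in \cite{Hak} with a discrete modulus and a
maximal function inequality, which requires a doubling measure. A local version,
still for doubling measures, is given in \cite{BHL}. The work closest to our
argument is that of Bishop, Hakobyan and Williams \cite[Theorem 4.1]{BHW}, which
already dispenses with doubling. The device of taking a supremum of weighted
characteristic functions instead of a sum is, as we recall it, theirs, and they
refer to earlier arguments of Williams. Our simplification here is more modest.
We build a single function directly in the image metric and check a density
condition one point at a time. This removes the need for uniform constants, for
localization, and for any property of modulus beyond its definition.

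Section \ref{Background} lists the standard facts we use. Theorem \ref{Thm1} is
stated in Section \ref{Cantor}, where Theorem \ref{A} is deduced, and is proved
in Section \ref{Proof1}. Sections \ref{Modulus} and \ref{Proof2} do the same for
Theorems \ref{Thm2} and \ref{B}.

\section{Background}\label{Background}

Balls are open, $|I|$ is the length of an interval $I$, and $\lesssim$ denotes
inequality up to a constant factor. Given a quasisymmetric $f$ on $X$, we put
\[
d'(x,y)=d_Y(f(x),f(y)),
\]
and write $B'$ and $\diam'$ for balls and diameters in this metric. The metrics
$d$ and $d'$ define the same topology, and $(X,d')$ is isometric to $f(X)$.

We need three textbook facts about Hausdorff dimension.

\begin{lemma}[Mass distribution principle]\label{MDP}
If a metric space $Z$ carries a Borel probability measure $\mu$ with
$\mu(U)\le C(\diam U)^t$ for all closed $U\subset Z$, then $\dim_H Z\ge t$.
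\end{lemma}

\begin{proof}
Any countable cover by closed sets $U_i$ has $\sum(\diam U_i)^t\ge1/C$.
\end{proof}

\begin{lemma}[Density theorem]\label{density}
Let $\sigma$ be a finite Borel measure on a metric space $Z$ and let $t>0$. The
set of $x$ with $\limsup_{r\to0}r^{-t}\sigma(B(x,r))>0$ has Hausdorff dimension
at most $t$.
\end{lemma}

\begin{proof}
Let $A_m$ be the set where the upper limit exceeds $1/m$. For each $\delta>0$ it
is covered by balls $B(x,r)$ with $r<\delta$ and $r^t<m\,\sigma(B(x,r))$. By the
$5r$-covering theorem \cite[Theorem 1.2]{H}, there are disjoint balls
$B(x_i,r_i)$ among these such that the balls $B(x_i,5r_i)$ cover $A_m$. There
are countably many of them, and $\sum(10r_i)^t\le10^tm\,\sigma(Z)$. So each
$A_m$ has finite Hausdorff $t$-measure.
\end{proof}

\begin{lemma}[Frostman's lemma {\cite[Theorems 8.8 and 8.17]{Mattila}}]\label{Frostman}
Let $Y$ be a compact metric space or a Borel subset of $\bR^N$, and let
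$0<\alpha<\dim_H Y$. Then $Y$ carries a Borel probability measure $\nu$ with
$\nu(B(y,r))\lesssim r^\alpha$.
\end{lemma}

The last lemma is used only for Theorem \ref{B}.

\section{Conformal dimension of Cantor sets}\label{Cantor}

\begin{definition}\label{thick}
Let $0\le c_n<1$, and let $\calE_0$ consist of one nondegenerate compact
interval $I_0$. At step $n\ge1$, remove from each $I=[a,b]\in\calE_{n-1}$ a
\emph{gap} $(u,v)$, where
\[
a<u\le v<b,\qquad v-u\le c_n|I|.
\]
The \emph{children} $I^-=[a,u]$ and $I^+=[v,b]$ of all these intervals form the
$n$-th \emph{generation} $\calE_n$. Let $K=\bigcap_n\bigcup_{I\in\calE_n}I$. We
call $E\subset\bR$ \emph{$\{c_n\}$-thick} if it contains such a set $K$.
\end{definition}

These are the thick sets of \cite{SW}, with the parent and sibling structure
that is used throughout the proof in \cite{Hak}. See Remarks \ref{nesting} and
\ref{branching} for other readings of the definition.

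\begin{theorem}\label{Thm1}
Let $E$ be $\{c_n\}$-thick, and suppose that
\begin{gather}
\Big(\prod_{i=1}^n(1-c_i)\Big)^{1/n}\to1,\label{product}\\
M^{-1}\le|I^-|/|I^+|\le M\quad\text{for some $M$ and all $I\in\textstyle\bigcup_n\calE_n$.}\label{ratio}
\end{gather}
Then $\dim_H f(E)\ge1$ for every power quasisymmetric embedding $f$ of $E$ into
a metric space. If $\sup_n c_n<1$, this holds for every quasisymmetric
embedding.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{A}]
Start from $[0,1]$, remove concentric gaps of relative length $c_n=1/(n+1)$, and
let $E=K$. Then $\prod_{i\le n}(1-c_i)=1/(n+1)$, so $E$ has measure zero and
\eqref{product} holds. Theorem \ref{Thm1} applies with $M=1$ and $\sup c_n=1/2$.
\end{proof}

This set also satisfies the hypotheses of Theorem \ref{B}. Its intervals of
generation $n$ have length $2^{-n}/(n+1)$. Giving each of them mass $2^{-n}$
makes $\la(B(x,r))$ comparable to $r\log(2/r)$ for $x\in E$ and $r\le1$.

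\begin{remark}\label{nesting}
The definition printed in \cite{Hak} does not explicitly require an interval of
one generation to lie on one side of a gap of the previous generation. Without
this requirement, which the proof there uses, the theorem is false. Indeed, for
$k^2<n\le(k+1)^2$ list the same $2^k$ intervals of the $k$-th stage of the
middle-thirds construction. Give them concentric gaps of relative length
$c_n=1/3$ if $n=(k+1)^2$, and $c_n=1/(k+4)$ otherwise. The printed conditions
hold, as do \eqref{product} and \eqref{ratio}, but the resulting set has
dimension $\log2/\log3$.
\end{remark}

\section{Proof of Theorem \ref{Thm1}}\label{Proof1}

For an interval $I$ let $D(I)=\diam'(I\cap K)$, and scale $d'$ so that
$D(I_0)=1$. The endpoints of all construction intervals belong to $K$, so $D$ is
positive on these intervals.

\subsection{Two estimates for diameters}

First, there is $\beta<1$ such that
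\begin{equation}\label{decay}
D(I)\le2\beta^n\qquad(I\in\calE_n).
\end{equation}
Indeed, by \eqref{ratio} a child is at most $\theta=M/(M+1)$ times as long as
its parent. Fix $m$ with $\eta(2\theta^m)\le1/2$, and let $J$ be a descendant of
$I$, $m$ generations later. If $x,y\in J\cap K$ and $z$ is an endpoint of $I$
farthest from $x$, then $|x-y|\le2\theta^m|x-z|$. So $D(J)\le D(I)/2$ by
\eqref{QS}, and \eqref{decay} holds with $\beta=2^{-1/m}$.

Second, put $\kappa_n=1+\eta\big(2c_n/(1-c_n)\big)$. Then
\begin{equation}\label{gap}
D(I)\le\kappa_n\big(D(I^-)+D(I^+)\big)\qquad(I\in\calE_{n-1}).
\end{equation}
Indeed, let $(u,v)$ be the gap of $I$, and suppose by symmetry that the longer
child is $I^-=[a,u]$. Since $u-a\ge(1-c_n)|I|/2$ and $v-u\le c_n|I|$, condition
\eqref{QS} gives $d'(u,v)\le(\kappa_n-1)\,d'(u,a)\le(\kappa_n-1)D(I^-)$. Now use
$D(I)\le D(I^-)+d'(u,v)+D(I^+)$.

\subsection{The accumulated loss}

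The products $\Lambda_n=\kappa_1\cdots\kappa_n$, with $\Lambda_0=1$, satisfy
\begin{equation}\label{loss}
\Lambda_n^{1/n}\to1.
\end{equation}
To see this, note that either hypothesis of the theorem gives constants $C,L$
with $\kappa_n\le C(1-c_n)^{-L}$. Given $\eps>0$, choose $\delta\in(0,1)$ so
that $\kappa_n\le1+\eps$ whenever $c_n<\delta$. Then choose $A\ge L$ with
$C\le(1-\delta)^{L-A}$. We get $1\le\kappa_n\le(1+\eps)(1-c_n)^{-A}$ for every
$n$, and \eqref{product} gives $\limsup\Lambda_n^{1/n}\le1+\eps$.

\subsection{Construction of the measure}

Set $\mu(I_0)=1$ and
\[
\mu(I^\pm)=\frac{D(I^\pm)}{D(I^-)+D(I^+)}\,\mu(I).
\]
By \eqref{gap}, the ratio $\mu/D$ grows by a factor of at most $\kappa_n$ at
step $n$. Fix $0<t<1$. Using \eqref{decay} we obtain
\begin{equation}\label{mass}
\mu(I)\le\Lambda_nD(I)\le w_nD(I)^t\quad(I\in\calE_n),
\qquad\text{where } w_n=\Lambda_n(2\beta^n)^{1-t}.
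\end{equation}
By \eqref{loss} and the root test, $\sum_nw_n<\infty$.

As usual, these masses define a probability measure on the infinite chains of
nested construction intervals, and $\mu$ is its image in $K$. It has no atoms,
since $w_n\to0$ and a point belongs to at most two chains. In particular it has
the prescribed values even when intervals touch.

\subsection{Arbitrary sets}

Let $U\subset K$ be closed, with $a=\min U<b=\max U$. By \eqref{QS}, every
$x\in K\cap[a,b]$ has $d'(a,x)\le\eta(1)\,d'(a,b)$. Therefore
$D([a,b])\le2\eta(1)\diam'U$.

The set $K\cap(a,b)$ is covered by the maximal construction intervals contained
in $[a,b]$. The parent of such an interval has $a$ or $b$ in its interior, so
there are at most four of them in each generation. Summing \eqref{mass} gives
\[
\mu(U)\le4\Big(\sum_{n\ge0}w_n\Big)\big(2\eta(1)\diam'U\big)^t .
\]
Since points have measure zero, Lemma \ref{MDP} applies in $(K,d')$. Hence
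$\dim_Hf(E)\ge t$ for every $t<1$.\qed

\begin{remark}\label{branching}
The proof also covers constructions with more than two children. Suppose that,
after the gap is removed, each $H=I^\pm$ is cut into finitely many closed
intervals with disjoint interiors, and that these pieces form $\calE_n$.
Estimates \eqref{decay}--\eqref{loss} are unchanged. Give $H$ the same mass as
before. Let $h$ be its left endpoint, put $g(z)=D([h,z])$, and give a piece
$[z,z']$ the fraction $(g(z')-g(z))/D(H)$ of the mass of $H$.

Division points lie in $K$, so $0\le g(z')-g(z)\le D([z,z'])$ for any two of
them with $z<z'$. Thus $\mu(W)\le\Lambda_nD(W)$ for every union $W$ of
consecutive pieces of $H$, and $D(W)\le D(I)\le2\beta^{n-1}$. In the last step
the maximal intervals of each generation form at most four such unions, and the
same summation applies.

It also does not matter whether gaps contain their endpoints. This affects only
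countably many points of $K$, and $f$ extends to them as an
$\eta$-quasisymmetric map into the completion of its target
\cite[Chapter 10]{H}.
\end{remark}

\section{Modulus and conformal dimension}\label{Modulus}

Let $\mu$ be a Borel measure on a metric space $X$, and let $\mathbf E$ be a
family of Borel measures on $X$. Following Fuglede \cite{Fug}, call a Borel
function $\rho:X\to[0,\infty]$ \emph{admissible} if $\int\rho\,d\la\ge1$ for all
$\la\in\mathbf E$, and set
\[
\Mod_q\mathbf E=\inf\Big\{\int_X\rho^q\,d\mu:\ \rho\text{ admissible}\Big\}.
\]

\begin{theorem}\label{Thm2}
Let $p,q>0$. Let $\calE$ be a family of subsets of $X$, each of conformal
dimension at least $1$, and let $\mathbf E=\{\la_E\}_{E\in\calE}$ be Borel
measures on $X$. Suppose that for all $E\in\calE$ and $x\in E$,
\begin{equation}\label{cond}
\limsup_{r\to0}\frac{\mu(B(x,r))}{r^p}<\infty,\qquad
\liminf_{r\to0}\frac{\la_E(B(x,r))}{r^{p/q}}>0 .
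\end{equation}
If $\Mod_q\mathbf E>0$, then $\confdim X\ge q$.
\end{theorem}

This contains \cite[Theorem 5.5]{Hak}. There $p>q>1$, the measure $\mu$ is
doubling with $\mu(B(x,r))\lesssim r^p$, and $\la_E(B(x,r)\cap E)\gtrsim r^s$ is
assumed for every $s>1$, uniformly in $E\in\calE$ and $x\in E$. Taking $s=p/q$
gives \eqref{cond}.

\begin{proof}[Proof of Theorem \ref{B}]
The upper bound in \eqref{growth} forces $\dim_HE=1$, so $\confdim E=1$. Since
$\dim_H(E\times Y)\le\dim_H(\bR\times Y)\le1+\dim_HY$, it suffices to show that
$\confdim(E\times Y)\ge1+\dim_HY$. If $\dim_HY=0$, a single fiber
$E\times\{y\}$ shows this.

Otherwise choose $1<q<p<1+\alpha<1+\dim_HY$, and take $\nu$ from Lemma
\ref{Frostman}. After multiplying $\la$ by a constant multiple of $e^{-|x|}$, we
may assume that it is a probability measure; \eqref{growth} still holds, with
constants depending on $x$. Let $\mu=\la\times\nu$, and put the measure
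$\la\times\delta_y$ on the fiber $E\times\{y\}$. Since $p<1+\alpha$ and $p/q>1$,
condition \eqref{cond} holds. If $\rho$ is admissible for these measures, then
by Jensen's inequality and Fubini's theorem
\[
\int\rho^q\,d\mu\ge\Big(\int_Y\int_E\rho(x,y)\,d\la(x)\,d\nu(y)\Big)^q\ge1 .
\]
Theorem \ref{Thm2} gives $\confdim(E\times Y)\ge q$. Now let $q$ increase to
$1+\dim_HY$.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{Proof2}

Let $f$ be an $\eta$-quasisymmetric map on $X$. We first restate \eqref{cond} in
the metric $d'$.

\begin{lemma}\label{transfer}
Let $x\in E\in\calE$, with $x$ not isolated in $X$. There is $c>0$ such that, for
all small $r$, the number $\la_E(B'(x,r))$ is positive and at least
$c\,\mu(B'(x,3r))^{1/q}$.
\end{lemma}

\begin{proof}
Let $R=\sup\{d(x,z):z\in B'(x,3r)\}$. Then $R>0$, and $R\to0$ as $r\to0$. Fix
$\tau>0$ with $\eta(2\tau)\le1/3$. Applying \eqref{QS} with a point
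$z\in B'(x,3r)$ for which $d(x,z)>R/2$, we get $B(x,\tau R)\subset B'(x,r)$.
Also $B'(x,3r)\subset B(x,2R)$. So \eqref{cond} gives
$\la_E(B'(x,r))\gtrsim R^{p/q}\gtrsim\mu(B'(x,3r))^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Suppose $\dim_Hf(X)<tq$ for some $t\in(0,1)$. For each $k\ge1$, cover $X$ by
countably many $d'$-balls whose radii have $tq$-th powers summing to less than
$2^{-k}$. List the balls of all these covers as $B'(x_i,r_i)$. Then
$\sum r_i^{tq}\le1$, and every point lies in listed balls of arbitrarily small
radius. In particular $X$ is separable. Put $V_i=B'(x_i,2r_i)$ and
\[
\rho=\sup_i\frac{r_i^t}{\mu(V_i)^{1/q}}\,\chi_{V_i},
\qquad\text{so that}\qquad
\int_X\rho^q\,d\mu\le\sum_ir_i^{tq}\le1 .
\]
Here $1/0=\infty$, $1/\infty=0$ and $0\cdot\infty=0$.

If $\int\rho\,d\la_E$ were infinite for every $E$, then $\eps\rho$ would be
admissible for every $\eps>0$, and $\Mod_q\mathbf E$ would vanish. So for some
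$E\in\calE$ the measure $d\sigma=\rho\,d\la_E$ is finite.

Let $x\in E$ be non-isolated in $X$. If $x\in B'(x_i,r_i)$, then
$B'(x,r_i)\subset V_i\subset B'(x,3r_i)$. When $r_i$ is small, Lemma
\ref{transfer} therefore gives
\[
\sigma(B'(x,r_i))\ge\frac{r_i^t}{\mu(V_i)^{1/q}}\,\la_E(B'(x,r_i))\ge c\,r_i^t .
\]
By Lemma \ref{density}, these points $x$ form a set of dimension at most $t$ in
$(X,d')$. The isolated points of $X$ are countable. Hence $\dim_Hf(E)\le t<1$,
which contradicts $\confdim E\ge1$.
\end{proof}

\end{document}
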